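\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title{\bf Strong anomaly and the symmetric phases\\ of chiral gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong anomaly has been argued to disfavor the flavor-symmetric phase, with only massless baryons, of the Bars--Yankielowicz and generalized Georgi--Glashow theories. We determine what this anomaly requires in the infrared and find that it adds no condition to 't Hooft's. Any set of massless composite fermions that matches the perturbative and global 't Hooft anomalies also reproduces the strong anomaly, through a local term with no new light field. We prove that the baryons of these models match all such anomalies, for any number of colors and flavors, and compute that term. We also obtain the baryon phase in a weakly coupled deformation in which the anomalous $U(1)$ is violated only by instantons. More generally, any two four-dimensional gauge theories with the same compact ordinary symmetry and the same anomaly are connected by at most three weakly coupled renormalizable models, with the symmetry unbroken throughout. This establishes Seiberg's converse of anomaly matching for this class of theories.
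\end{abstract}

\tableofcontents

\section{Introduction}

The infrared phase of even the simplest chiral gauge theories is unknown. The anomaly matching conditions \cite{tHooft} usually admit several solutions, and much effort has gone into finding further consistency conditions that would choose among them.

The standard testing ground consists of two families of $SU(N)$ theories with left-handed fermions
\begin{align}
\text{BY:}&\quad \psi^{\{ij\}},\quad \eta_i^A,\quad \xi^{i,a}, && A=1,\dots,N+4+p,\quad a=1,\dots,p,\\
\text{GG:}&\quad \chi^{[ij]},\quad \eta_i^A,\quad \xi^{i,a}, && A=1,\dots,N-4+p,\quad a=1,\dots,p.
\end{align}
These are the Bars--Yankielowicz ($N\ge3$) and generalized Georgi--Glashow ($N\ge5$) models. For $p=0$ they are called the $\psi\eta$ and $\chi\eta$ models. Their triangle anomalies are matched by the baryons \cite{DRS,BY}
\begin{equation}
B_1\sim\psi\eta\eta,\qquad B_2\sim\bar\psi\bar\eta\xi,\qquad B_3\sim\psi\bar\xi\bar\xi,
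\end{equation}
with $\psi\to\chi$ in the GG case. We call a phase with unbroken flavor symmetry, and with only these massless particles, the \emph{symmetric phase}.

Bolognesi, Konishi and Luzio \cite{BKL} proposed a further criterion. The massless fields should suffice to write a logarithmic action for the anomalous $U(1)$, like the one used for the $\eta'$ in QCD. No product of baryons has the quantum numbers of the instanton vertex, so the criterion rejects the symmetric phase in favor of a dynamical Higgs phase. The same authors have argued for this conclusion from a mixed $\mathbb Z_2$ anomaly \cite{BKLZ2}.

The closest work to ours is by Boyle Smith, Karasik, Lohitsiri and Tong \cite{BKLT}. For $p=0$ they found no such $\mathbb Z_2$ anomaly, and they gave deformations leading to the symmetric phase. These use strong dynamics: confinement of an $SU(4)$ for the $\chi\eta$ model, and chiral symmetry breaking in an auxiliary QCD for the $\psi\eta$ model. They expressly left open the validity of the criterion of \cite{BKL}, remarking that the instanton vertex could condense by itself. Karasik \cite{Karasik} studied the anomalies of the anomalous $U(1)$ in the $\chi\eta$ model. Anber \cite{Anber} has since proposed further constraints from noncompact spaces and applied them to these models. Dynamical estimates disagree. Large $N$ arguments \cite{EPPZ,KOT} and a functional renormalization group study \cite{LPV} support the symmetric phase in part of the parameter range, while softly broken supersymmetry suggests symmetry breaking \cite{CMT}.

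Behind this debate lies a general question. Seiberg \cite{Seiberg} conjectured that two theories with the same symmetry and anomaly can always be deformed into each other, by adding heavy fields and varying couplings. Paths have been found for particular sets of fermions \cite{RT,Tong}, and they pass through strong coupling.

We obtain the following results.
\begin{description}
\item[(A)] In any $SU(N)$ gauge theory, massless composite fermions that match the perturbative and global 't Hooft anomalies also match the strong anomaly.
\item[(B)] The baryons of the BY and GG models satisfy this hypothesis for all $N$ and $p$. This covers all smooth backgrounds of the faithful symmetry on closed manifolds, including fractional fluxes and non-spin manifolds. Their strong-anomaly action is given by (\ref{Leff}) and (\ref{b}).
\item[(C)] For all $N$ and $p$ there is a weakly coupled model that reduces to the BY or GG theory in one vacuum and to the free baryons in another. Its anomalous $U(1)$ is violated only by instantons. The second vacuum is a counterexample to the criterion of \cite{BKL}.
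\item[(D)] Seiberg's conjecture holds for four-dimensional gauge theories with a compact internal 0-form symmetry. The path can be chosen weakly coupled, with the symmetry never spontaneously broken.
\end{description}
Statements (A) and (B) are exact. Statements (C) and (D) use the ordinary weak-coupling expansion, together with a one-instanton amplitude in (C). None of them tells us which phase the undeformed theories choose.

Section~\ref{sec:sym} fixes the notation. Section~\ref{sec:strong} derives (A) and (B), Sec.~\ref{sec:weak} derives (C), and Sec.~\ref{sec:general} derives (D). Their scope is discussed in Sec.~\ref{sec:sum}. The Higgs potentials and the instanton amplitude are worked out in the Appendices.

\section{Symmetries, baryons and anomalies}\label{sec:sym}

\subsection{Classical symmetry of the BY and GG models}

Set $\epsilon=+1$ for BY and $\epsilon=-1$ for GG. Introduce Hermitian vector spaces
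\begin{equation}
V=\mathbb C^N,\qquad W=\mathbb C^{N+4\epsilon+p},\qquad P=\mathbb C^p,\qquad L=\mathbb C .
\end{equation}
We write tensor products by juxtaposition. The elementary fermions $R$ and the baryons $B$ are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccc|ccc|}
\hline
 & $\psi$ or $\chi$ & $\eta$ & $\xi$ & $B_1$ & $B_2$ & $B_3$\\
\hline
BY & $(S^2V)L$ & $(VWL)^*$ & $VPL$ & $((\Lambda^2W)L)^*$ & $WPL$ & $((S^2P)L)^*$\\
GG & $(\Lambda^2V)L$ & $(VWL)^*$ & $VPL$ & $((S^2W)L)^*$ & $WPL$ & $((\Lambda^2P)L)^*$\\
\hline
\end{tabular}
\caption{The elementary fermions $R$ and the baryons $B$. All are left-handed.}\label{tab}
\end{table}

The group of color and classical flavor transformations that acts faithfully on $R$ is
\begin{equation}
\cK=\frac{U(V)\times U(W)\times U(P)\times U(L)}{U(1)}\ \ni\ (g_V,g_W,g_P,l).
\end{equation}
Here and below, the $U(1)$ in the denominator acts by $t^{-2}$ on $L$ and by $t$ on every other space. Fermion parity is the central element $z=(1,1,1,-1)$.

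An instanton has $N+2\epsilon$ zero modes of the tensor, $N+4\epsilon+p$ of $\eta$, and $p$ of $\xi$. Its vertex therefore transforms by the character
\begin{equation}\label{tau}
\tau=\frac{\det g_V\,\det g_P}{\det g_W}\;l^{-2\epsilon}.
\end{equation}
The nonanomalous subgroup is $K=\ker\tau$, and the global symmetry is $G=K/SU(V)$. All discrete identifications are contained in these definitions.

The rotation $g_V=e^{i\alpha}$ has $\tau=e^{iN\alpha}$ and leaves every baryon invariant. This is the reason why the vertex cannot be built from baryons. Conversely, any $(g_W,g_P,l)$ can be completed to an element of $K$ by a choice of $g_V$. Table~\ref{tab} then shows that $G$ forbids all baryon masses.

\subsection{Elementary fermions versus baryons}

For two spaces $X$ and $Y$ define
\begin{equation}
\cM(X,Y)=(S^2X\oplus\Lambda^2Y)L\ \oplus\ (XYL)^* .
\end{equation}
This is a graded symmetric square, a structure familiar from early work on anomaly matching \cite{BYS}. From Table~\ref{tab},
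\begin{equation}\label{RB}
R\oplus B^*=\begin{cases}\cM(V\oplus P,\,W)&\text{(BY)},\\ \cM(W,\,V\oplus P)&\text{(GG)}.\end{cases}
\end{equation}
In both cases $\dim Y=\dim X+4$.

Expanding the squares and using $S^2D\oplus\Lambda^2D=DD$, we find for any space $D$
\begin{equation}\label{cancel}
\cM(X\oplus D,\,Y\oplus D)=\cM(X,Y)\oplus\Delta\oplus\Delta^*,\qquad \Delta=D(X\oplus Y\oplus D)L .
\end{equation}
A summand common to $X$ and $Y$ thus contributes only Dirac pairs. This is the pairing seen in color-flavor locked phases \cite{DRS,BKL,Tong}.

\subsection{Perturbative and global anomalies}

Let $K$ be any compact group with a central element $z$ of order two that acts as $-1$ on the fermions. By a \emph{$K$-background} we mean a Riemannian manifold with a $(\mathrm{Spin}\times K)/\mathbb Z_2$ structure and a connection. The full anomaly of Weyl fermions in a representation $R$ is the exponentiated $\eta$-invariant $\cA_R$ of closed five-dimensional $K$-backgrounds. We use three standard facts \cite{APS,DF,WY}.
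\begin{description}
\item[(i)] $\cA_{R\oplus R'}=\cA_R\cA_{R'}$. If $R$ admits a nondegenerate $K$-invariant mass term, then $\cA_R=1$. In particular $\cA_{R^*}=\cA_R^{-1}$.
\item[(ii)] Under a change of connection on $M_5$, $\cA_R$ is multiplied by $\exp\big(2\pi i\int_{M_5\times[0,1]}I_R\big)$, where $I_R=[(1-p_1/24)\,\ch R]_6$.
\item[(iii)] If $\cA_R=1$ on all closed five-dimensional backgrounds, the fermion path integral can be defined locally and gauge invariantly, so $K$ can be gauged. The definition is unique up to local counterterms and four-dimensional topological terms.
\end{description}
We say that $B$ \emph{matches the 't Hooft anomalies} of $R$ if $I_R=I_B$ and $\cA_R=\cA_B$ on all $K$-backgrounds.

\section{Strong anomaly and effective action in the symmetric phase}\label{sec:strong}

\subsection{Strong anomaly in a general $SU(N)$ theory}\label{sec:A}

Consider any $SU(N)$ theory with massless fermions $R$. As above, let $\cK$ be its classical group, $\tau$ the character of its instanton vertex, and $K=\ker\tau$. Let $B$ be a set of color-singlet composite fermions that matches the 't Hooft anomalies.

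Turn on a background for all of $\cK$, including the anomalous $U(1)$. Let $A_\tau$ be the connection associated with $\tau$, let $f=dA_\tau/2\pi$, and let $q$ be the color instanton density.

The polynomial $I_R-I_B$ vanishes on the Lie algebra of $K$, which is the hyperplane $f=0$. It is therefore divisible by $f$:
\begin{equation}\label{GS}
I_R-I_B=f\wedge Q,\qquad Q=q+b .
\end{equation}
To see that $Q$ has this form, note that it is an invariant polynomial of form degree four. Since $su(N)$ is simple, color enters it only through a multiple of $q$. The multiple is one by the index theorem and the definition of $\tau$. The remainder $b$ involves only flavor backgrounds and the metric.

Now promote the vacuum angle to a background field $\theta(x)$, as in \cite{CFLS}, with $\theta\to\theta-\arg\tau(g)$ under $g\in\cK$. The one-form $D\theta=d\theta+A_\tau$ is globally defined and satisfies $dD\theta=2\pi f$. On a closed five-manifold consider
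\begin{equation}
\Xi=\cA_R\,\cA_B^{-1}\exp\Big(-i\int D\theta\wedge Q\Big).
\end{equation}
By (ii) and (\ref{GS}), $\Xi$ does not depend on the connection. The field $e^{i\theta}$ trivializes the line bundle associated with $\tau$, so it reduces the structure group from $\cK$ to $K$. Evaluate $\Xi$ on a connection of the reduced bundle. There $D\theta=0$, and $\cA_R=\cA_B$ by hypothesis. Hence $\Xi=1$, that is,
\begin{equation}\label{exact}
\cA_R\,\exp\Big(-i\int D\theta\wedge Q\Big)=\cA_B
\end{equation}
for every $\cK$-background and every $\theta$, with or without winding.

This identity also quantizes $Q$. Take a $K$-background on a closed $M_4$ and pull it back to $M_4\times S^1$. Apply (\ref{exact}) once with $\theta=0$ and once with $\theta$ equal to the angle on $S^1$. The $\eta$-invariants are the same in the two cases, so
\begin{equation}\label{integer}
\int_{M_4}(q+b)\in\mathbb Z .
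\end{equation}

The exponential in (\ref{exact}) is the gauge-invariant form of a four-dimensional Green--Schwarz coupling $\theta Q$ \cite{GS}, with spacetime oriented so that this coupling has a plus sign. Equation (\ref{exact}) says that the gauge theory with the coupling $\theta Q$ has exactly the anomaly of the free fermions $B$. The conventional coupling $\theta q$ differs from $\theta Q$ by the c-number $-\theta b$. The corresponding infrared action is thus
\begin{equation}\label{Leff}
\boxed{\ S_{\rm eff}=\int d^4x\; i\bar B\,\bar\sigma^\mu D_\mu B\ -\ \int\theta\, b\ }
\end{equation}
up to invariant interactions, which anomalies do not fix.

This action satisfies the Ward identities of all of $\cK$. It also has the right periodicity. Under $\theta\to\theta+2\pi$ the ultraviolet partition function acquires the phase $\exp(2\pi i\int q)$, which can be nontrivial when there are fractional fluxes. By (\ref{integer}) it equals the infrared phase $\exp(-2\pi i\int b)$. This proves (A): \emph{once the 't Hooft anomalies are matched, the strong anomaly is matched by (\ref{Leff}), with no further light field.}

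\subsection{Strong anomaly in the BY and GG models}\label{sec:B}

We now verify the hypothesis of Sec.~\ref{sec:A}. Let $\dim Y=\dim X+4$, and define
\begin{equation}
K(X,Y)=\{(g_X,g_Y,l):\ l^2\det g_Y=\det g_X\}\,/\,U(1).
\end{equation}
By (\ref{tau}) and (\ref{RB}), $K$ is a subgroup of $K(X,Y)$ in both families. It is therefore enough to show that $\cM(X,Y)$ has no anomaly under $K(X,Y)$.

\paragraph{Perturbative anomalies.}
Put $\ch E=\ch Y-\ch X$ and $e=\ch_1E$. The polynomial $I$ changes sign under conjugation, so $I_{\cM}$ is the anomaly polynomial of $(S^2X-XY+\Lambda^2Y)L$. Moreover,
\begin{equation}
\ch(S^2X-XY+\Lambda^2Y)=\frac12\Big[(\ch E)^2-\sum_k2^k\,\ch_kE\Big],
\end{equation}
which is the formula for $\ch\,\Lambda^2E$. Only $\ch_0E=4$ and $\ch_{1,2,3}E$ enter $I_\cM$. The first three power sums of four variables are algebraically independent, so we may compute with four formal Chern roots $x_1,\dots,x_4$ for $E$.

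The six roots of $(\Lambda^2E)L$ are $u\pm y_a$ with $a=1,2,3$. Here $u=e/2+c_1(L)$ and $y_1=(x_1+x_2-x_3-x_4)/2$, while $y_2$ and $y_3$ come from the other two pairings. One has $\sum_a y_a^2=2\,\ch_2E-e^2/4$. Hence
\begin{equation}
I_\cM=u\Big(u^2+\sum_ay_a^2-\frac{p_1}{4}\Big).
\end{equation}
This vanishes for $K(X,Y)$, where $u=0$. For a general $\cK$-background $f=-2\epsilon u$, and we obtain (\ref{GS}) with
\begin{equation}\label{Q}
Q=-\epsilon\,\ch_2E+\frac{\epsilon}{8}\,(e^2+p_1-f^2).
\end{equation}
With fractional fluxes the roots $x_i$ are defined only up to a common shift. Expression (\ref{Q}) is invariant under that shift.

\paragraph{Global anomalies.}
We use the high connectivity of a space of Higgs fields, an idea employed for $\mathrm{Spin}(10)$ in \cite{Wen,WWW}. The group $K(X,Y)$ acts transitively on the space of isometric embeddings $X\to Y$,
\begin{equation}
\mathcal S=SU(\dim Y)/SU(4).
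\end{equation}
This space is an iterated bundle of the spheres $S^9,S^{11},\dots$, so $\pi_k(\mathcal S)=0$ for $k\le8$. On any five-dimensional $K(X,Y)$-background, the associated bundle with fiber $\mathcal S$ therefore has a section.

The section reduces the structure group to the stabilizer of one embedding. Under this subgroup $Y=X\oplus E$, where $E$ is now an actual four-dimensional space and $l^2\det g_E=1$. Since $I_\cM=0$, fact (ii) lets us evaluate $\cA_\cM$ on a connection of the reduced bundle. By (\ref{cancel}) with $D=X$, the fermions are then Dirac pairs together with a single sextet,
\begin{equation}\label{sextet}
\lambda\in\cM(0,E)=(\Lambda^2E)L .
\end{equation}
The mass term $\varepsilon_{abcd}\lambda^{ab}\lambda^{cd}$ is nondegenerate, and it is invariant because $l^2\det g_E=1$. By (i),
\begin{equation}\label{AM}
\cA_{\cM(X,Y)}=1\quad\text{on all closed five-dimensional $K(X,Y)$-backgrounds.}
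\end{equation}

This proves (B): \emph{for all $N$ and $p$, the baryons match every perturbative and global 't Hooft anomaly.} Subtracting $q=\ch_2V-c_1(V)^2/2N$ from (\ref{Q}) gives the term needed in (\ref{Leff}):
\begin{equation}\label{b}
b=\ch_2P-\ch_2W+\frac{c_1(V)^2}{2N}+\frac{\epsilon}{8}\Big[\big(c_1(W)-c_1(V)-c_1(P)\big)^2+p_1-f^2\Big].
\end{equation}

As a check, keep only nonabelian flavor fields and gravity, so that $b=\ch_2P-\ch_2W+\epsilon p_1/8$. Under $g_V=e^{i\alpha}$ the tensor, $\eta$ and $\xi$ have charges $2$, $-1$ and $1$. The sum of the charges of all components is $-3\epsilon N$. The ultraviolet anomaly is then
\begin{equation}
Nq-N\,\ch_2W+N\,\ch_2P+3\epsilon N\,\frac{p_1}{24}=N(q+b),
\end{equation}
as required, since the baryons are neutral and $\tau=e^{iN\alpha}$.

\subsection{Comparison with the logarithmic action}

Suppose a $G$-singlet scalar with the quantum numbers of the instanton vertex has a condensate with phase $\varphi$, as contemplated in \cite{BKLT}. With backgrounds included, the logarithmic action becomes $\theta q+\varphi\,(q+b)$. If the topological susceptibility makes $\varphi+\theta$ massive, then at lower energies $\varphi=-\theta$, and what remains is $-\theta b$. The logarithm thus describes a possible massive excitation on top of (\ref{Leff}). Its argument need not be made of massless fields.

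The sextet (\ref{sextet}) also explains a feature found in \cite{BKL}. Besides the color-flavor locking condensates, that work required $\langle\chi\chi\rangle$ in the GG models and $\langle\varepsilon BB\rangle$ in the BY models. Both are the bilinear of this sextet, up to conjugation. In the first case $E$ is spanned by the four unlocked colors, and in the second by the four unlocked flavors.

\section{The symmetric phase at weak coupling}\label{sec:weak}

Matching all anomalies does not yet show that a vacuum described by (\ref{Leff}) exists. We now construct one, using the following result of Appendix~\ref{app:pot}.

\medskip\noindent
\emph{Let $\hat K$ be a compact group acting on fermions $\hat R$. Let $K_\pm$ be closed subgroups containing $z$, and let $m_\pm$ be $K_\pm$-invariant mass matrices. Then there are scalars neutral under $z$, with $\hat K$-invariant Yukawa couplings and quartic potentials $\mathcal V_t$, with the following properties. For $0<\pm t<4$ the absolute minima form a single orbit $\hat K/K_\pm$. There are no other flat directions, and the fermion mass matrix is proportional to $m_\pm$.}
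\medskip

Suppose a normal subgroup $\hat H$ is gauged and both $K_\pm$ map onto $\hat K/\hat H$. Each orbit is then a single gauge orbit. The global symmetry is unbroken, every scalar is massive or eaten, and the unbroken gauge group is $\hat H\cap K_\pm$. The two vacua are exchanged by a first-order transition near $t=0$. All couplings can be taken arbitrarily small at the Higgs scale $v$.

\subsection{The model}

Introduce a space $E=\mathbb C^4$ and a space $C$ of dimension $N+p+4$ (BY) or $N+p$ (GG). The gauge group is $\hat H=SU(C)\times SU(E)$. The classical group $\hat\cK$ consists of the elements $(g_C,g_E,g_W,g_P,l)$, modulo $U(1)$, subject to one constraint. The constraint and the fermions are
\begin{align}
\text{BY:}&\quad \det g_C=\det g_W, & \hat R&=\cM(C,\,W\oplus E)\oplus B,\\
\text{GG:}&\quad \det g_C=\det g_W\det g_E, & \hat R&=\cM(W,\,C)\oplus B .
\end{align}
As in the $\psi\eta$ path of \cite{BKLT}, the fields that become the massless baryons are elementary in the deformed theory.

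The relation $\det g_V\det g_P=\det g_W(\det g_E)^{-\epsilon}$ identifies $\hat\cK/\hat H$ with $\cK/SU(V)$. The classical flavor group is therefore exactly that of the original theory, and
\begin{equation}
\tau=(l^2\det g_E)^{-\epsilon}.
\end{equation}
The kernel of $\tau$ maps into $K(C,W\oplus E)$ for BY and into $K(W,C)$ for GG, so (\ref{AM}) applies. We include the term $\theta Q$, with $Q$ given by (\ref{Q}) for the new pair $(X,Y)$. The derivation of (\ref{exact}) then shows that the total anomaly is $\cA_B$. This does not involve the $\hat H$ gauge fields, so the gauging is consistent, also nonperturbatively.

All scalar and Yukawa couplings are taken invariant under the whole of $\hat\cK$. The anomalous $U(1)$ is then violated only by instantons.

\subsection{The two vacua}

Choose the two subgroups of $\hat\cK$ shown in Table~\ref{tab2}. In each case let the mass matrix pair up all the Dirac fermions exhibited by (\ref{cancel}). In vacuum I let it also pair $B$ with the $B^*$ of (\ref{RB}).

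\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
vacuum & $g_C$ (BY) & $g_C$ (GG) & gauge group & light fermions\\
\hline
I & $g_V\oplus g_P\oplus g_E$ & $g_V\oplus g_P$ & $SU(V)\times SU(E)$ & $R$\\
II & $g_W$ & $g_W\oplus g_E$ & $SU(E)$ & $B\oplus(\Lambda^2E)L$\\
\hline
\end{tabular}
\caption{The two vacua below the scale $v$.}\label{tab2}
\end{table}

In both subgroups $(g_E,g_W,g_P,l)$ is arbitrary, because in vacuum I the constraint only fixes $\det g_V$. Both therefore map onto the classical flavor group, and no scalar expectation value breaks it. The last column of the table follows from (\ref{RB}) and (\ref{cancel}). In vacuum I, $Q$ reduces to $q+b$.

The remaining $SU(E)$ can be Higgsed before it becomes strongly coupled. Add a scalar $\zeta:Z\to E$, where $Z=\mathbb C^4$ is an ungauged space with $\det g_Z=\det g_E$. Give it the invariant potential
\begin{equation}
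\kappa_1\,\mathrm{tr}\,(\zeta^\dagger\zeta-w^2)^2-\kappa_2\,\mathrm{Re}\det\zeta,\qquad 0<\kappa_2\ll\kappa_1,\quad w\ll v .
\end{equation}
Its minima form the gauge orbit of a positive multiple of the identity. This breaks $SU(E)$ completely in both vacua, breaks no global symmetry, and leaves no massless scalar. It introduces a spectator symmetry $SU(Z)$, which will act only on massive particles. The path of Sec.~\ref{sec:general} needs no such spectator.

\subsection{The fate of the anomalous $U(1)$}

Below $w$, vacuum I is the original BY or GG theory, with its strong anomaly, up to irrelevant operators.

In vacuum II no gauge field survives. In perturbation theory the sextet is massless, because its mass term has the charge $\tau^{-\epsilon}$. An $SU(E)$ instanton has exactly two sextet zero modes, so its vertex is precisely this mass term. Appendix~\ref{app:inst} shows that the coefficient is nonzero:
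\begin{equation}\label{mass}
m_\lambda\ \sim\ e^{-i\epsilon\theta}\,w\,(\Lambda_4/w)^{40/3},
\end{equation}
up to powers of the gauge coupling. Here $\Lambda_4\ll w$ is the scale of $SU(E)$.

The baryons remain massless because $G$ is unbroken, and they are now the only massless particles. No scalar breaks the anomalous $U(1)$, so there is no light $\eta'$ either. This proves (C): \emph{vacuum II is a calculable, flavor-symmetric vacuum of a theory with a strong anomaly, although the instanton vertex cannot be built from its massless fields.}

\section{Can there be a stronger criterion?}\label{sec:general}

One might still hope that some other invariant excludes a solution of 't Hooft's conditions, in these or in other theories. We now show that the anomaly is the only invariant of symmetry-preserving deformations.

A gauge theory with symmetry $G$ and anomaly $\alpha$ is specified by the following data:
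\begin{itemize}
\item a compact Lie group $K$, not necessarily connected, with central fermion parity $z$;
\item a closed normal gauge subgroup $H$, with $z\notin H$ and $K/H=G$;
\item Weyl fermions $R$, together with an identification of $\cA_R$ with the pullback of the five-dimensional $G$-anomaly theory $\alpha$.
\end{itemize}
By (iii), choosing this identification amounts to choosing the continuous and discrete $\theta$-terms. Scalars can be omitted, since they can first be made heavy. Free fermions are the case $H=1$. We denote the theory by $(K,H,R)$.

Call two theories \emph{adjacent} if they are the low-energy theories in the two $G$-symmetric vacua of one model of the type described at the start of Sec.~\ref{sec:weak}. Seen from either vacuum, that model is obtained by adding heavy fields. We will connect any two theories that have the same $G$, the same fermion parity in $G$, and the same $\alpha$.

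\subsection{Removing a gauge group that acts on no fermion}\label{sec:remove}

Let $J\subset H$ be a closed normal subgroup of $K$. Suppose that the fermions and the topological terms are pulled back from $K_0=K/J$. Then $(K,H,R)$ is adjacent to $(K_0,H/J,R)$.

To see this, choose a faithful representation $\rho:K/\langle z\rangle\to U(n)$ and set
\begin{equation}
\hat K=K_0\times U(n),\qquad \hat H=(H/J)\times U(n),\qquad \hat R=R .
\end{equation}
The group $U(n)$ acts on no fermion, so gauging it is consistent. The map $k\mapsto(kJ,\rho(k))$ has kernel $J\cap\langle z\rangle=1$, and it embeds $K$ in $\hat K$. Take $K_+$ to be its image and $K_-=K_0\times1$. Both contain the fermion parity $(zJ,1)$ and map onto $G$. Their intersections with $\hat H$ are $H$ and $H/J$. With $m_\pm=0$, the two vacua give the two theories.

\subsection{Exchanging two theories with the same anomaly}

Let $T_i=(K_i,H_i,R_i)$, $i=1,2$, be the two theories. Define
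\begin{equation}
K_{12}=\{(k_1,k_2)\in K_1\times K_2:\ k_1,k_2\text{ have the same image in }G\},
\end{equation}
with fermion parity $z_{12}=(z_1,z_2)$. On a $K_{12}$-background both $\cA_{R_1}$ and $\cA_{R_2}$ are identified with $\alpha$. These identifications trivialize the anomaly of $R_1\oplus R_2^*$, so the \emph{whole} of $K_{12}$ can be gauged with these fermions. Auxiliary gauge fields locked to a symmetry are familiar from symmetric mass generation \cite{Tong,WangYou}. Here we gauge a copy of color and flavor together:
\begin{equation}
\hat K=K_{12}\times K_2,\qquad \hat H=K_{12}\times H_2,\qquad \hat R=(R_1\oplus R_2^*,\,\mathbf 1)\oplus(\mathbf 1,\,R_2).
\end{equation}
Fermion parity is $(z_{12},z_2)$, the global symmetry is $G$, and the anomaly is $\alpha$. We choose the two vacua as follows.

\paragraph{First vacuum.}
Let $K_+=\{((k_1,k_2),k_2)\}\cong K_{12}$. It contains fermion parity and maps onto $G$, and its gauge subgroup is $H_1\times H_2$. Under $K_+$ the fermions $(R_2^*,\mathbf 1)$ and $(\mathbf 1,R_2)$ are conjugate, and we let $m_+$ pair them. The topological terms of $T_2$ occur twice with opposite signs and cancel. The low-energy theory is $(K_{12},H_1\times H_2,R_1)$, with the topological terms of $T_1$. By Sec.~\ref{sec:remove} with $J=H_2$, it is adjacent to $T_1$.

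\paragraph{Second vacuum.}
Let $K_-=\langle z_{12}\rangle\times K_2$. It also contains fermion parity and maps onto $G$. The factor $\langle z_{12}\rangle$ has to be kept, because scalars cannot break fermion parity. The group $K_-$ acts on $(R_1\oplus R_2^*,\mathbf 1)$ only by a sign. Any nondegenerate symmetric matrix $m_-$ on that space is therefore an invariant mass.

What remains is $T_2$ together with a $\mathbb Z_2$ gauge field, which is a dynamical spin structure. The massive fermions could leave behind a topological term for it. Such a term is a character of $\Omega_4^{\rm Spin}=\mathbb Z$, and so has the form $e^{i\beta\sigma}$, where $\sigma$ is the signature. It does not depend on the spin structure, and $\beta$ can be tuned continuously to zero. By Sec.~\ref{sec:remove} with $J=\langle z_{12}\rangle$, this theory is adjacent to $T_2$.

\medskip
This proves (D): \emph{any two gauge theories with the same compact symmetry and the same anomaly are connected through at most three weakly coupled renormalizable models, with the symmetry unbroken throughout.}

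If $T_2$ consists of free fermions, then $H_2=1$ and two models suffice. Every fermionic solution of the full 't Hooft conditions is therefore the massless spectrum of a deformation of the gauge theory. By Sec.~\ref{sec:B} this applies to all BY and GG models, with exactly their faithful symmetry $G$.

\section{Summary and Discussion}\label{sec:sum}

The strong anomaly has an exact infrared consequence, namely the term $-\theta b$ in (\ref{Leff}). This term can be written whenever the 't Hooft anomalies are matched, so it cannot discriminate between phases. In the BY and GG models the elementary fermions and the baryons differ, as far as anomalies are concerned, by one sextet whose mass carries the phase $e^{-i\epsilon\theta}$. In the model of Sec.~\ref{sec:weak} this sextet is an actual particle, and instantons make it massive.

Compared with \cite{BKLT}, the deformations given here cover every $p$, require no assumption about strong dynamics, and take the anomalous $U(1)$ into account. Section~\ref{sec:general} goes beyond these models. Any test that rejects a solution of the full 't Hooft conditions must use information that changes under $G$-preserving deformations. This applies in particular to tests on noncompact spaces, such as that of \cite{Anber}, which includes a hypothesis about the boundary at infinity.

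These results have definite limits. The interpolating models are renormalizable but need not be asymptotically free, and their transitions are first order by construction. The deformations preserve ordinary internal symmetries, and we have not required them to preserve time reversal or higher-form symmetries. Constraints from a 1-form center symmetry, as in adjoint QCD, are therefore unaffected. The BY and GG models have no such symmetry. Finally, we have not shown that the undeformed models are in the symmetric phase, or that their Higgs phase is inconsistent. That choice is dynamical, and arguments that use the specific ultraviolet field content, such as large $N$ counting and the $a$-theorem \cite{KOT}, remain relevant to it.

\appendix

\section{Higgs potentials with two prescribed vacua}\label{app:pot}

The Mostow--Palais theorem \cite{MP} implies that every closed subgroup of a compact Lie group is the stabilizer of a vector in some finite-dimensional orthogonal representation. Apply it to $K_\pm/\langle z\rangle\subset\hat K/\langle z\rangle$, and take the direct sum $U_0$ of the two representations. This gives vectors $x_\pm\in U_0$ with stabilizers $K_\pm$. Consider the points
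\begin{equation}
\phi_\pm=(\pm1,\,x_\pm,\,m_\pm)\ \in\ U=\mathbb R\oplus U_0\oplus S^2\hat R^* ,
\end{equation}
where $U$ is regarded as a real representation. Their stabilizers are again $K_\pm$. Call the first coordinate $s$. The last coordinate has the natural Yukawa coupling to the fermions, which gives the mass $m_\pm$ at $\phi_\pm$.

The orbits $O_\pm$ of $\phi_\pm$ are real algebraic sets, because invariant polynomials separate the orbits of a compact group. Every nonempty real algebraic set has nonsingular points \cite{BCR}. By homogeneity all points of $O_\pm$ are nonsingular. The differentials of the polynomials vanishing on $O_\pm$ therefore span its normal directions.

Take finitely many generators of the ideals of $O_+$ and $O_-$, multiply them by $s+1$ and $s-1$ respectively, and add the polynomial $s^2-1$. These polynomials cut out $O=O_+\cup O_-$, and their differentials still span the normal directions. Let $d$ be their maximal degree.

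To lower the degree, introduce scalars $\Phi_k\in U^{\otimes k}$ for $k=1,\dots,d$, and embed $O$ by $\Phi_k=\phi^{\otimes k}$. The image is cut out by the quadratic equations $\Phi_{k+1}=\Phi_k\otimes\Phi_1$ and by the previous equations, which are now of degree at most one in the $\Phi_k$. The differentials again span the normal directions.

The polynomials of degree at most two that vanish on this image form a finite-dimensional representation of $\hat K$. Let $h_a$ be an orthonormal basis for an invariant inner product on it, and set
\begin{equation}
\mathcal V_t=(s^2-1)^2+t\,(s^3-3s)+\sum_ah_a^2 .
\end{equation}
This potential is quartic and $\hat K$-invariant. It satisfies
\begin{equation}
\mathcal V_t+2t=(s-1)^2\big[(s+1)^2+t(s+1)+t\big]+\sum_ah_a^2 .
\end{equation}
For $0<t<4$ the bracket is strictly positive, so the absolute minimum is exactly $O_+$. The Hessian there is at least $2\sum_a dh_a^2$, which is positive in all normal directions. The case $-4<t<0$ follows in the same way with $s\to-s$. At $t=0$ the two orbits are degenerate.

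The physical potential is $\kappa v^4\,\mathcal V_t(\Phi/v)$. We take $\kappa$ small, with the squared gauge and Yukawa couplings of the same order. Loop corrections are then a small invariant perturbation. On a slice transverse to either orbit the perturbed minimum is unique, so it is still fixed by $K_\pm$. The symmetry breaking pattern is therefore stable.

\section{Instanton-induced mass of the sextet}\label{app:inst}

In vacuum II, between the scales $w$ and $v$, the gauge group is $SU(4)$. The charged fields are the sextet $\lambda$ and the four fundamental scalars in $\zeta$, with no Yukawa coupling between them. The one-loop coefficient of the beta function is
\begin{equation}
b_0=\frac{44}{3}-\frac23-\frac23=\frac{40}{3}.
\end{equation}
We use the standard instanton calculus in a Higgs phase \cite{tHooft76,Affleck}.

Under $SU(2)\times SU(2)'\subset SU(4)$ the sextet decomposes as $(\mathbf2,\mathbf2)\oplus2\,(\mathbf1,\mathbf1)$. An instanton in the first factor has one zero mode for each of the two doublets $\lambda^{ia}$, $a=1,2$. Amputating their long-distance tails gives the vertex
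\begin{equation}
\varepsilon_{ab}\,(\omega_{\alpha i}\lambda^{\alpha ia})(\omega_{\beta j}\lambda^{\beta jb}),
\end{equation}
where $\omega\in SU(2)$ is the orientation of the instanton.

The average of $\omega_{\alpha i}\omega_{\beta j}$ is $\frac12\varepsilon_{\alpha\beta}\varepsilon_{ij}$. The vertex thus becomes a nonzero multiple of the invariant bilinear $\lambda\cdot\lambda$, restricted to a four-dimensional subspace of the vector representation of $SO(6)$. Averaging over embeddings replaces the projector on that subspace by $\frac46$ times the identity. The result is a nonzero multiple of $\varepsilon_{abcd}\lambda^{ab}\lambda^{cd}$.

Its coefficient is
\begin{equation}
m_\lambda=c\;e^{-i\epsilon\theta}\int\frac{d\rho}{\rho^2}\Big(\frac{8\pi^2}{g^2}\Big)^{8}(\rho\Lambda_4)^{40/3}\,e^{-c'\rho^2w^2},\qquad c\ne0,\quad c'>0 .
\end{equation}
The constant $c$ contains the orientation average and the determinants of the nonzero modes. The integrand is positive, and the integral converges at both ends. It is dominated by $\rho\sim1/w$, where the coupling is weak. This gives (\ref{mass}).

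Instantons of size $\rho\lesssim1/v$, including those of $SU(C)$, add a local contribution that is independent of $w$ at leading order in $w/v$. Since (\ref{mass}) scales as $w^{-37/3}$, the total mass is nonzero for generic $w$.

\end{document}
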